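\documentclass[reprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sharp threshold for the generation of time-localized dark modes from weak noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Time-localized dark modes of the massive Thirring model exist exactly when the background has zero-wavenumber-gain (ZWG) modulational instability. Simulations have suggested that noise then always excites them. We determine the first nonlinear stage of the instability rigorously in the weak-noise limit, for both the integrable and the non-integrable model. The modes are generated if and only if an explicit inequality holds, which is strictly stronger than the ZWG condition. For equal background amplitudes $a$ and relative self-phase modulation $\gamma$, it reads $(1-3\gamma)a^2\ge2$, whereas existence requires only $(1-\gamma)a^2>1$. Above the threshold, the field splits into patches of exact modes of alternating polarity, whose mean length and timing statistics are found in closed form. Below it, a spatially periodic wave emerges instead. This happens for every ZWG background in a Kerr Bragg grating. The proof covers general semilinear hyperbolic systems and is also applied to the three-wave resonant interaction.
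\end{abstract}

\maketitle

\section{Introduction}

A continuous wave (CW) subject to modulational instability (MI) amplifies ambient noise into structures of finite amplitude \cite{BF,ZO}. Their shape is decided by the nonlinear stage of the MI, which is best understood for the integrable nonlinear Schr\"odinger equation with localized or periodic perturbations \cite{BM,GS}. Coherently coupled waves also admit zero-wavenumber-gain (ZWG) MI, in which even a uniform perturbation grows exponentially \cite{LSM}.

Liu, Sun, Malomed, and Kevrekidis \cite{LSMK} found that the massive Thirring model (MTM) and the three-wave resonant-interaction (3WRI) system have time-localized dark modes precisely under the ZWG condition. From simulations, they further concluded that noise generically excites patches of these modes on any background with ZWG MI. The existence problem was recently completed by Xie, Li, and Liu \cite{XLL}. They classified the solutions of the MTM with self-phase modulation (SPM) that depend on $x$ only through a common phase factor, and extended the existence criterion to this non-integrable case. Zhao and Pelinovsky \cite{ZP} classified the instability bands and dark-soliton velocities of the integrable MTM. Gain spectra of Bragg gratings go back to de Sterke \cite{dS}. To our knowledge, the generation of the modes from noise has been neither proved nor disproved.

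Here we settle this question for the first nonlinear stage of the MI, in the limit of weak noise. Generation has its own threshold, Eq.~(\ref{crit}), which lies strictly inside the ZWG region. Above it, we prove that the patches form and derive their statistics. Below it, we prove that a different wave is selected.

Describing the decay of an unstable state by a nonlinear function of the linearly amplified noise is an idea of Suzuki \cite{Suzuki} and of Kawasaki, Yalabik, and Gunton \cite{KYG}. The closest rigorous result that we know is by Hairer, L\^e, and Rosati \cite{HLR}, who obtained the Bargmann--Fock Gaussian field for the scalar Allen--Cahn equation. The present systems have neither smoothing nor a maximum principle. Our proof uses their finite propagation speed, and it does not need integrability.

Section II recalls the modes. Section III locates the maximum of the MI gain for every ZWG background. The weak-noise limit is established in Sec.~IV and applied to the 3WRI system in Sec.~V. Section VI gives a summary.

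\section{Time-localized dark modes of the integrable and non-integrable MTM}

We consider
\begin{subequations}\label{mtm}
\begin{align}
i(\partial_t+\partial_x)u_1+u_2+(|u_2|^2+\gamma|u_1|^2)u_1&=0,\\
i(\partial_t-\partial_x)u_2+u_1+(|u_1|^2+\gamma|u_2|^2)u_2&=0,
\end{align}
\end{subequations}
with $0\le\gamma<1$. The integrable MTM has $\gamma=0$, and a Kerr Bragg grating has $\gamma=1/2$. The CWs are $u_l=a_le^{i\theta}$, with real $a_l\neq0$ and
\begin{align*}
(\partial_t+\partial_x)\theta&=a_2/a_1+a_2^2+\gamma a_1^2,\\
(\partial_t-\partial_x)\theta&=a_1/a_2+a_1^2+\gamma a_2^2.
\end{align*}
Define
\[
P=-a_1a_2,\quad f=-a_2/a_1,\quad g=1-\gamma,\quad h=f^{-1}-f .
\]
We assume throughout the ZWG condition \cite{LSMK},
\begin{equation}\label{zwg}
\sigma^2\equiv4gP-4-h^2>0,
\end{equation}
and take $\sigma>0$. It implies $P,f>0$.

For $v_l=u_le^{-i\theta}$ and $q_l=|v_l|^2-a_l^2$, Eqs.~(\ref{mtm}) become
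\begin{subequations}\label{rot}
\begin{align}
(\partial_t+\partial_x)v_1&=i[v_2+(f+q_2+\gamma q_1)v_1],\\
(\partial_t-\partial_x)v_2&=i[v_1+(f^{-1}+q_1+\gamma q_2)v_2].
\end{align}
\end{subequations}
Along its characteristic, $|v_1|$ grows at a rate of at most $|v_2|$, and vice versa. The maximal amplitude thus grows no faster than $e^t$, so solutions never blow up.

Take an $x$-independent solution that tends to $(a_1,a_2)$ as $t\to-\infty$. Conservation of $|v_1|^2+|v_2|^2$ gives $q_1=-q_2\equiv q$. With $c=v_1\bar v_2$, where the bar denotes complex conjugation,
\[
\dot q=2\,\mathrm{Im}\,c,\qquad \dot c=-i(Ph+2q)-i(h+2gq)c .
\]
Hence $\mathrm{Re}\,c=-P+(hq+gq^2)/2$, and
\begin{equation}
\ddot q=\sigma^2q-3ghq^2-2g^2q^3 .
\end{equation}
The solutions that decay as $t\to-\infty$ are $q=\mathsf q(\zeta e^{\sigma t})$, with $\zeta$ real and
\begin{equation}\label{prof}
\mathsf q(\zeta)=\frac{2\sigma^2\zeta}{g[M(1+\zeta^2)+2h\zeta]},\qquad M=\sqrt{\sigma^2+h^2}.
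\end{equation}
For $\zeta=\pm e^{-\sigma t_0}$ this reads
\begin{equation}\label{mode}
q=\frac{\sigma^2}{g\,[\,h\pm M\cosh\sigma(t-t_0)\,]} .
\end{equation}
These are the known time-localized modes \cite{LSMK,XLL}. They come in two polarities. For the upper sign, $u_1$ is anti-dark and $u_2$ is dark; the lower sign exchanges the roles.

\section{Linear stability and the condition for maximal gain at zero wavenumber}

Set $v_l=a_l(1+\alpha_l+i\beta_l)$, with real $\alpha_l,\beta_l$, and $\partial_\pm=\partial_t\pm\partial_x$. The linearization of Eqs.~(\ref{rot}) is
\begin{subequations}\label{lin}
\begin{align}
\partial_+\alpha_1&=f(\beta_2-\beta_1),\\
\partial_-\alpha_2&=f^{-1}(\beta_1-\beta_2),\\
\partial_+\beta_1&=f[(1+2\gamma Pf^{-2})\alpha_1+(2P-1)\alpha_2],\\
\partial_-\beta_2&=f^{-1}[(1+2\gamma Pf^2)\alpha_2+(2P-1)\alpha_1].
\end{align}
\end{subequations}
For perturbations $\propto e^{\lambda t+iQx}$, the characteristic polynomial is
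\begin{equation}\label{char}
(\lambda^2+Q^2)^2-S\lambda^2+2idQ\lambda-(S+2H)Q^2,
\end{equation}
where
\[
S=\sigma^2,\quad H=f^2+f^{-2}+4\gamma P,\quad d=f^{-2}-f^2 .
\]
Note that $H>|d|$.

We solve the quartic parametrically, by seeking a factorization
\begin{equation}\label{fact}
[(\lambda-ib)^2-R]\,[(\lambda+ib)^2+2z-R]
\end{equation}
with $z\ge S/2$. Put $K=Q^2$ and $\eta=d^2/(4z^2)$. Expressions (\ref{char}) and (\ref{fact}) agree if and only if
\begin{gather}
b=-\frac{dQ}{2z},\qquad R=z+\frac S2-(1-\eta)K,\label{R}\\
z^2-\frac{S^2}4-2(H+S\eta)K+4\eta(1-\eta)K^2=0.\label{quad}
\end{gather}
In terms of the positive constants $A=H^2-d^2$ and $B=S^2+2HS+d^2$, the reduced discriminant of Eq.~(\ref{quad}) is
\begin{align}
\Delta^2&\equiv(H+S\eta)^2-4\eta(1-\eta)(z^2-S^2/4)\notag\\
&=A+B\eta .\label{disc}
\end{align}
Equation (\ref{quad}) is therefore satisfied by
\begin{equation}\label{K}
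K(z)=\frac{z^2-S^2/4}{H+S\eta+\Delta},\qquad\Delta>0.
\end{equation}
The denominator does not increase with $z$. Hence $K'(z)>0$, and $K$ maps $[S/2,\infty)$ onto $[0,\infty)$. Each $|Q|$ thus corresponds to exactly one $z$.

Since $\Delta\ge|d|\sqrt\eta=2z\eta$, Eq.~(\ref{K}) gives $\eta K\le(z-S/2)/2$. It follows that $2z-R\ge0$, so the second factor in (\ref{fact}) has only imaginary roots. There is at most one unstable eigenvalue, $\lambda=\sqrt R+ib$. It is present when $R>0$, and it is simple.

The function $R(z)$ is strictly concave. For $d=0$, we have $K=(z^2-S^2/4)/(2H)$ and $R''=-1/H$. For $d\ne0$, Eqs.~(\ref{disc}) and (\ref{K}) give
\[
(1-\eta)K=\frac S4+\frac{Hz^2-z\sqrt{Az^2+Bd^2/4}}{d^2}.
\]
With $y=\sqrt A/\Delta\in(0,1)$, two differentiations yield
\begin{equation}
R''=-\frac{2H-\sqrt A\,y(3-y^2)}{d^2}<0,
\end{equation}
because $y(3-y^2)<2$ and $\sqrt A<H$. Also, $R\to-\infty$ as $z\to\infty$.

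The position of the maximum is therefore decided by the slope at $z=S/2$. There $R=S$, $\eta=d^2/S^2$, and $K'=S^2/[2(HS+d^2)]$, so that $dR/dK=-\Gamma/S^2$ with $\Gamma=S^2-2HS-3d^2$. We conclude that \emph{the gain is largest at $Q=0$ if and only if}
\begin{equation}\label{crit}
\Gamma=\sigma^4-2H\sigma^2-3d^2\ge0 .
\end{equation}

In all cases, the largest gain $\Lambda$ is attained only at $Q=\pm Q_\star$ for one $Q_\star\ge0$. Near $Q_\star$,
\begin{equation}\label{peak}
\mathrm{Re}\,\lambda(Q)=\Lambda-[D+o(1)](Q-Q_\star)^{2m},\quad D>0 .
\end{equation}
Since $R''<0$ and $K'>0$, there are three possibilities:

\noindent$\bullet$ $\Gamma>0$: $Q_\star=0$, $\Lambda=\sigma$, $m=1$, and $D=\Gamma/(2\sigma^5)$.

\noindent$\bullet$ $\Gamma=0$: $Q_\star=0$, $\Lambda=\sigma$, and $m=2$.

\noindent$\bullet$ $\Gamma<0$: $Q_\star>0$, $\Lambda>\sigma$, and $m=1$.

Condition (\ref{crit}) requires $S\ge2H$, that is,
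\[
4(1-3\gamma)P\ge2+3(f^2+f^{-2}).
\]
It therefore fails for every background if $\gamma\ge1/3$. If $\gamma<1/3$, it holds at any fixed $f$ once $P$ is large enough. For $a_1=-a_2=a$, it becomes
\begin{equation}\label{sym}
(1-3\gamma)a^2\ge2 .
\end{equation}
When (\ref{sym}) fails, the maximum lies at $z=H$, where
\begin{equation}\label{symQ}
Q_\star^2=\frac{4H^2-S^2}{8H},\qquad\Lambda^2=\frac{(2H+S)^2}{8H}.
\end{equation}

\section{Excitation of time-localized modes by weak random perturbations}

\subsection{The setting}

It is convenient to treat a general system,
\begin{equation}\label{gen}
\partial_tw+V\partial_xw=Jw+N(w),\qquad w\in\mathbb R^n .
\end{equation}
Here $V$ and $J$ are real constant matrices, $V$ is diagonal, and $N(w)=O(|w|^2)$ is a polynomial. Continuous solutions, defined by integration along characteristics, are unique in their domains of dependence. Signals travel no faster than $v=\|V\|$. With $L(Q)=J-iQV$, we make two assumptions.

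(a) The diagonal blocks of $J$ that correspond to the distinct eigenvalues of $V$ have purely imaginary spectra.

(b) The largest real part $\Lambda>0$ of the eigenvalues of $L(Q)$, $Q\in\mathbb R$, is attained only at $\pm Q_\star$. At $Q_\star$, it is attained by a single, simple eigenvalue $\lambda_\star$, whose continuation obeys Eq.~(\ref{peak}).

Equations (\ref{rot}) have this form with $w=(\alpha_1,\beta_1,\alpha_2,\beta_2)$. Assumption (b) was proved in Sec.~III. Assumption (a) holds because the squared eigenvalues of the two blocks are $-(f^{\pm2}+2\gamma P)$.

Let $r$ and $l$ be right and left eigenvectors for $\lambda_\star$, with $lr=1$. If $Q_\star=0$, then $\lambda_\star$ is real, and we take $r$ and $l$ real. The letter $C$ denotes constants independent of the noise strength.

The input is $w(x,0)=\epsilon\xi(x)$, where
\[
\xi(x)=\int e^{iQx}\,d\hat\xi(Q)
\]
is real, centered, stationary Gaussian noise. Its spectral density matrix $\Sigma(Q)$ is continuous, and
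\[
\int(1+Q^2)\,\mathrm{tr}\,\Sigma\,dQ<\infty,\qquad s_\star\equiv l\,\Sigma(Q_\star)\,l^\dagger>0 .
\]
The last condition says that the noise seeds the fastest mode. It holds whenever $\Sigma(Q_\star)$ is positive definite. We write $O_P(\delta_\epsilon)$ for a random quantity whose ratio to $\delta_\epsilon$ is bounded in probability as $\epsilon\to0$.

\subsection{The linear propagator and the nonlinear profile}

Let $\Pi(Q)$ be the spectral projector of $\lambda(Q)$. Let $0\le\chi\le1$ be a smooth cutoff that equals one near $Q_\star$. Its support is taken so small that $\lambda(Q)$ stays separated in real part from the other eigenvalues, and $\mathrm{Re}\,\lambda\le\Lambda-D(Q-Q_\star)^{2m}/2$. If $Q_\star=0$, we take $\chi$ even; otherwise it is supported in $Q>0$. Then, for some $\delta>0$ and uniformly in $Q$,
\begin{equation}\label{prop}
e^{tL(Q)}=\chi e^{\lambda t}\Pi+\text{(mirror)}+O(e^{(\Lambda-\delta)t}),\quad t\ge0 .
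\end{equation}
The mirror term is the complex conjugate of the first term, evaluated at $-Q$. It is omitted if $Q_\star=0$.

For bounded $Q$, Eq.~(\ref{prop}) follows from (b) and compactness. For large $|Q|$, let $J_0$ be the block-diagonal part of $J$, and solve $[V,X]=J-J_0$ for $X$. Conjugation by $1+X/(iQ)$ turns $L(Q)$ into $-iQV+J_0+O(1/Q)$. As $V$ commutes with $J_0$, assumption (a) and Gronwall's inequality give $\|e^{tL(Q)}\|\le Ce^{\Lambda t/2}$ there.

In particular, $\|e^{tL(Q)}\|\le Ce^{\Lambda t}$ for all $Q$. The propagator $U(t)$ of the linearized system thus satisfies
\begin{equation}\label{H1}
\|U(t)\|_{H^1\to H^1}\le Ce^{\Lambda t}.
\end{equation}

Next we construct exact solutions of Eq.~(\ref{gen}) of the form
\begin{equation}\label{W}
W(\zeta e^{iQ_\star x+\lambda_\star t}),\qquad W(\zeta)=\mathrm{Re}(\zeta r)+O(|\zeta|^2),
\end{equation}
using the parameterization method \cite{CFL}. The variable $\zeta$ is complex if $Q_\star>0$ and real if $Q_\star=0$. Write $W=\sum W_{jk}\zeta^j\bar\zeta^k$, keeping only $k=0$ in the real case. For $j+k\ge2$, Eq.~(\ref{gen}) requires
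\[
\big[j\lambda_\star+k\bar\lambda_\star-L\big((j-k)Q_\star\big)\big]W_{jk}=[N(W)]_{jk}.
\]
The inverse of the matrix on the left is a Laplace transform of $e^{tL}$, so its norm is at most $C/[(j+k-1)\Lambda]$. Consider the Banach algebra of real-valued series with norm $\sum|W_{jk}|\varrho^{j+k}$. For small $\varrho$, these equations define a contraction on a ball of radius $O(\varrho^2)$ about $\mathrm{Re}(\zeta r)$. This gives $W$ for $|\zeta|<\varrho$.

For larger $|\zeta|$, choose $t$ large and solve Eq.~(\ref{gen}) with the periodic or constant input $W(\zeta e^{iQ_\star x-\lambda_\star t})$. If the solution survives to time $t$, define $W(\zeta)$ as its value at $(0,t)$. By uniqueness and translation invariance, this value is independent of $t$, and (\ref{W}) remains a solution. The function $W$ is real-analytic, because solutions of a polynomial equation depend analytically on their input. Its domain $\mathcal D$ is an open interval containing zero, or an open disk centered at zero. For Eqs.~(\ref{rot}) there is no blowup, so $\mathcal D$ is all of $\mathbb R$ or $\mathbb C$.

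\subsection{The random envelope}

Let $\nu=1$ if $Q_\star=0$ and $\nu=2$ otherwise, and put $n_m=\int e^{-\kappa^{2m}/2}d\kappa$. Define the onset time $T$ and the length $\ell$ as the large solution of
\begin{equation}\label{T}
\nu^2s_\star n_m\,\epsilon^2e^{2\Lambda T}=\ell,\qquad\ell=(4DT)^{1/(2m)} .
\end{equation}
Thus $\Lambda T=\ln\epsilon^{-1}+(4m)^{-1}\ln\ln\epsilon^{-1}+O(1)$. We split the evolution at $t_1=T-\tau$, where $e^{\Lambda\tau}=T^2$, and define
\begin{equation}\label{Z}
Z(x)=\nu\epsilon e^{\lambda_\star\tau}\int\chi\,e^{\lambda(Q)t_1+i(Q-Q_\star)x}\,l\,d\hat\xi(Q).
\end{equation}
This is a stationary Gaussian field. It is real if $Q_\star=0$. If $Q_\star>0$, it is circular complex, since $\chi(Q)\chi(-Q)=0$.

By Eq.~(\ref{T}), the spectral density of $y\mapsto Z(\ell y)$ is
\[
\frac{\chi^2\,l\Sigma l^\dagger}{n_ms_\star}\,e^{2(\mathrm{Re}\,\lambda-\Lambda)t_1}\Big|_{Q=Q_\star+\kappa/\ell}.
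\]
It tends to $e^{-\kappa^{2m}/2}/n_m$ and is bounded by $Ce^{-\kappa^{2m}/8}$ for small $\epsilon$. Hence the covariances converge. All derivatives have bounded variances, which gives tightness by the Sobolev inequality. Therefore
\begin{equation}\label{G}
Z(\ell y)\to G(y)
\end{equation}
in distribution, in $C^1$ on every bounded interval. Here $G$ is the centered stationary Gaussian field, real or circular, with spectral density $e^{-\kappa^{2m}/2}/n_m$. For $m=1$ its covariance is $e^{-(y-y')^2/2}$, that of the Bargmann--Fock field.

Define the remainder $\mathcal R$ of the linear evolution by
\begin{equation}\label{rem}
\epsilon U(t_1)\xi=\mathrm{Re}\big[Z(x)e^{iQ_\star x-\lambda_\star\tau}r\big]+T^{-2}\mathcal R(x).
\end{equation}
We use Eq.~(\ref{prop}) together with $\Pi(Q)-rl=O(|Q-Q_\star|)$ and $\epsilon^2e^{2\Lambda T}=O(\ell)$. This gives
\[
\mathbb E\big(|Z'|^2+|\mathcal R|^2+|\mathcal R'|^2\big)\le C\ell\,(\ell^{-3}+e^{-2\delta t_1})\le C\ell^{-2}.
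\]
Fix $Y>0$ and let $I=\{|x|\le(Y+1)\ell\}$. Integration over $I$ and Markov's inequality yield
\begin{equation}\label{small}
\|Z'\|_{L^2(I)}+\|\mathcal R\|_{H^1(I)}=O_P(\ell^{-1/2}).
\end{equation}
Since $Z(0)=O_P(1)$, it also follows that $\sup_I|Z|=O_P(1)$.

\subsection{The nonlinear stage}

Fix $s_0>0$. Fix also a compact set $\mathcal K\subset\mathcal D$, either an interval containing zero or a disk centered at zero. We now prove that
\begin{equation}\label{main}
w(x,t)=W\big(Z(x)e^{iQ_\star x+\lambda_\star(t-T)}\big)+O_P\Big(\frac{\ln T}{\sqrt\ell}\Big),
\end{equation}
\emph{uniformly over all $|x|\le Y\ell$ and $0\le t\le T+s_0$ for which the argument of $W$ lies in $\mathcal K$.} The existence of the solution at these points, with probability tending to one, is part of the assertion. If $\mathcal D$ is all of $\mathbb R$ or $\mathbb C$, the restriction to $\mathcal K$ can be dropped, because $\sup_I|Z|=O_P(1)$.

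\emph{Times $t\le t_1$.} Multiply $\xi$ by a cutoff that equals one for $|x|\le2(1+v)T$ and falls to zero over a unit length, and call the result $\tilde\xi$. For small $\epsilon$, this changes neither the nonlinear nor the linear solution on $I\times[0,T+s_0]$. We have $\|\tilde\xi\|_{H^1}=O_P(T^{1/2})$ and $\ell=O(T^{1/2})$. Hence $\mathcal A(t)=\epsilon\|\tilde\xi\|_{H^1}e^{\Lambda t}$ satisfies
\[
\mathcal A(t_1)=O_P(\ell^{1/2}T^{1/2}T^{-2})=O_P(T^{-5/4}).
\]
Since $H^1$ is an algebra, Eq.~(\ref{H1}) gives, as long as $\|w\|_{H^1}\le1$,
\[
\|w(t)-\epsilon U(t)\tilde\xi\|_{H^1}\le C\int_0^te^{\Lambda(t-t')}\|w(t')\|_{H^1}^2\,dt' .
\]
We apply the usual continuity argument (cf.\ Ref.~\cite{GuoS}). While $\|w\|_{H^1}\le C\mathcal A$, the right-hand side is $O(\mathcal A^2)$, so that bound persists as long as $\mathcal A$ is small. Therefore, for $t\le t_1$,
\begin{equation}\label{early}
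\begin{split}
\|w(t)\|_{H^1}&=O_P(T^{-5/4}),\\
\|w(t)-\epsilon U(t)\tilde\xi\|_{H^1}&=O_P(T^{-5/2}).
\end{split}
\end{equation}
At these times the term $W$ in Eq.~(\ref{main}) is $O_P(T^{-2})$, so Eq.~(\ref{main}) holds.

\emph{Times $t\ge t_1$.} Take any $|x_0|\le Y\ell$, and freeze the envelope at $x_0$. This gives the exact solution
\[
\Psi(x,t)=W\big(Z(x_0)e^{iQ_\star x+\lambda_\star(t-T)}\big).
\]
Up to time $T+s_0$, the value $w(x_0,t)$ depends only on $w(x,t_1)$ for $|x-x_0|\le v(\tau+s_0)$. Enlarge this interval by one unit at each end and call it $I_0$. Its length is only $O(\ln T)$, and $I_0\subset I$ for small $\epsilon$. Moreover,
\[
\|Z-Z(x_0)\|_{H^1(I_0)}\le C|I_0|\,\|Z'\|_{L^2(I)} .
\]
The nonlinear part of $W$ contributes $O_P(|I_0|^{1/2}T^{-4})$ to $\Psi(t_1)$ in $H^1(I_0)$. Equations (\ref{rem}), (\ref{small}), and (\ref{early}) then give
\begin{equation}\label{match}
\sup_{x_0}\|w(t_1)-\Psi(t_1)\|_{H^1(I_0)}=T^{-2}\,O_P\Big(\frac{\ln T}{\sqrt\ell}\Big).
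\end{equation}

Cut off $w(t_1)-\Psi(t_1)$ in the two added unit intervals, and call the result $\phi(t_1)$. Let $\Psi+\phi$ be the solution of Eq.~(\ref{gen}) with this value at $t_1$. It coincides with $w$ at $x=x_0$.

While the argument of $W$ is in $\mathcal K$,
\[
p(t)\equiv\sup_x(|\Psi|+|\partial_x\Psi|)\le C|Z(x_0)|e^{\Lambda(t-T)} .
\]
Thus both $p$ and $\int p\,dt$ are bounded by constants that depend only on $\mathcal K$ and the system. As long as $\|\phi\|_{H^1}\le1$,
\[
\|N(\Psi+\phi)-N(\Psi)\|_{H^1}\le C(p+\|\phi\|_{H^1})\|\phi\|_{H^1}.
\]
By Duhamel's formula and Eq.~(\ref{H1}), $\Phi(t)=e^{-\Lambda(t-T)}\|\phi(t)\|_{H^1}$ obeys
\[
\Phi(t)\le C\Phi(t_1)+C\int_{t_1}^t\big[p+e^{\Lambda(t'-T)}\Phi\big]\Phi\,dt' .
\]
While $\Phi\le e^{-\Lambda s_0}$, the integral of the bracket is bounded independently of $\epsilon$ and $x_0$. Gronwall's inequality then gives $\Phi(t)\le C\Phi(t_1)$.

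By Eq.~(\ref{match}), $\Phi(t_1)=O_P(\ell^{-1/2}\ln T)$ uniformly in $x_0$, and this tends to zero. Hence, with probability tending to one, the bound $\Phi\le e^{-\Lambda s_0}$ is never reached, and the solution continues over the whole time range. Finally, $|\phi(x_0,t)|\le Ce^{\Lambda s_0}\Phi(t)$. This proves Eq.~(\ref{main}).

\subsection{Patches of dark modes for $\Gamma\ge0$}

Return to Eqs.~(\ref{mtm}) and let $\Gamma\ge0$. Then $Q_\star=0$, and $W(\zeta e^{\sigma t})$ is one of the solutions of Sec.~II.

The $\alpha_1$ component $r_1$ of an unstable eigenvector never vanishes, at any $Q$. Indeed, $\alpha_1=0$ in Eqs.~(\ref{lin}) would force $\beta_1=\beta_2$, then $\alpha_2=0$, and then $\beta_1=\beta_2=0$. We may thus normalize $r_1=\sigma^2/(gMa_1^2)$, which matches Eq.~(\ref{prof}). Equation (\ref{main}) becomes
\begin{subequations}\label{patch}
\begin{align}
|u_1|^2&=a_1^2+\mathsf q\big(Z(x)e^{\sigma(t-T)}\big)+O_P(\ell^{-1/2}\ln T),\\
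|u_2|^2&=a_2^2-\mathsf q\big(Z(x)e^{\sigma(t-T)}\big)+O_P(\ell^{-1/2}\ln T),
\end{align}
\end{subequations}
uniformly for $|x|\le Y\ell$ and $0\le t\le T+s_0$.

Consequently, \emph{for $\Gamma\ge0$, weak noise generates the exact mode (\ref{mode}), with polarity $\mathrm{sgn}\,Z(x)$ and central time}
\begin{equation}
t_0(x)=T-\sigma^{-1}\ln|Z(x)| .
\end{equation}
Since $s_0$ is arbitrary, this covers both the growth of the mode and the return to the background. The patches are the intervals between the zeros of $Z$, and their polarities alternate.

By Rice's formula \cite{Rice}, a smooth centered stationary Gaussian process $Z$ has on average $\pi^{-1}(\mathbb EZ'^2/\mathbb EZ^2)^{1/2}$ zeros per unit length. For $\Gamma>0$, the mean patch length is therefore asymptotic to
\begin{equation}\label{len}
\pi\ell\sim\frac{\pi}{\sigma^3}\sqrt{2\Gamma\ln\frac1\epsilon}\,.
\end{equation}
At the threshold $\Gamma=0$, it grows as $(\ln\epsilon^{-1})^{1/4}$ instead.

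In both cases $G(y)$ is a standard normal variable. The delay $s=t_0-T$ at a given point thus has the limiting density
\begin{equation}
\sigma\sqrt{2/\pi}\,\exp\big(-\sigma s-\tfrac12e^{-2\sigma s}\big),
\end{equation}
with standard deviation $\pi/(\sqrt8\,\sigma)$. Neither this law nor Eq.~(\ref{len}) depends on the spectrum of the noise.

\subsection{Periodic waves for $\Gamma<0$}

Now $Q_\star>0$, and the local limit (\ref{W}) has spatial period $2\pi/Q_\star$. We show that no fragment of it is a time-localized mode, even a tilted one. For any fixed $x_1>0$ and $s_1<s_2$, define
\[
\mathcal O[F]=\min_{|\kappa|\le1}\ \max_{\substack{0\le x\le x_1\\ s_1\le s\le s_2}}|F(x,s+\kappa x)-F(0,s)| .
\]
This vanishes for the intensity of a time-localized mode. More generally, it vanishes for any function of $s-\kappa x$ with $|\kappa|\le1$.

Let $F_\zeta(x,s)$ be the intensity $|u_1|^2$ of the solution $W(\zeta e^{iQ_\star x+\lambda_\star s})$, with $\zeta\ne0$. Suppose that $\mathcal O[F_\zeta]=0$. Then, for some $\kappa$, $(\partial_x+\kappa\partial_s)F_\zeta$ vanishes on an open set, and by analyticity everywhere. As $s\to-\infty$,
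\[
F_\zeta=a_1^2\big[1+2\,\mathrm{Re}(r_1\zeta e^{iQ_\star x+\lambda_\star s})\big]+O(e^{2\Lambda s}),
\]
with $r_1\neq0$. Hence $iQ_\star+\kappa\lambda_\star=0$, which is impossible because $\Lambda>0$ and $Q_\star>0$. So $\mathcal O[F_\zeta]>0$. By continuity, it has a positive lower bound on every compact set of nonzero $\zeta$.

The real and imaginary parts of $G$ are independent, because its spectral density is even. Each has finitely many zeros on a bounded interval, so $G$ almost surely has none. By Eq.~(\ref{G}), both $|Z|$ and $1/|Z|$ are then $O_P(1)$, uniformly for $|x|\le Y\ell$. By Eq.~(\ref{small}), $Z$ is asymptotically constant on windows of fixed size. Equation (\ref{main}) now shows that
\begin{equation}
\inf_{|x_0|\le Y\ell}\mathcal O\big[\,|u_1|^2(x_0+\cdot\,,T+\cdot)\,\big]
\end{equation}
is bounded away from zero in probability. Before $T+s_1$, the field is arbitrarily close to the CW if $s_1$ is sufficiently negative. Thus, \emph{for $\Gamma<0$, the first nonlinear stage contains no time-localized modes, although they exist as exact solutions.}

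It is instructive to compare this with the two ZWG backgrounds simulated in Ref.~\cite{LSMK}, both with $a_1=-a_2=2.4$. For $\gamma=0$, inequality (\ref{sym}) holds, in agreement with the patches reported there. For $\gamma=1/2$ it fails: Eqs.~(\ref{zwg}) and (\ref{symQ}) give $\sigma\approx2.74$, $\Lambda\approx3.32$, and $Q_\star\approx2.50$. As a rough estimate, the $Q=0$ component at onset is weaker than the dominant one by the factor $\epsilon^{1-\sigma/\Lambda}$. This is about $0.6$ for the $5\%$ noise used there, which may explain why mode-like fragments were still seen. They disappear from the first nonlinear stage as $\epsilon\to0$.

\section{Application to the three-wave resonant interaction}

The ZWG condition of Ref.~\cite{LSMK} can hold only when the three interaction coefficients have the same sign. We therefore consider
\begin{equation}
(\partial_t+V_n\partial_x)E_n=\bar E_j\bar E_k,\qquad\{n,j,k\}=\{1,2,3\},
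\end{equation}
with distinct $V_n$. Its CWs are $\rho_ne^{i\varphi_n}$, where $\rho_n>0$, $\sum\varphi_n=\pi/2$, and $(\partial_t+V_n\partial_x)\varphi_n=-\gamma_n$ with $\gamma_n=\rho_j\rho_k/\rho_n$. Setting $E_n=\rho_ne^{i\varphi_n}(1+p_n)$ gives
\begin{equation}\label{3w}
(\partial_t+V_n\partial_x)p_n=i\gamma_n(p_n-\bar p_j-\bar p_k-\bar p_j\bar p_k).
\end{equation}
This has the form (\ref{gen}), and (a) holds.

Write $p_n=\alpha_n+i\beta_n$ and $c_n=\gamma_n/(\lambda+iQV_n)$. The linearized equations are $\alpha_n=-c_n(\beta_1+\beta_2+\beta_3)$ and $\beta_n=c_n(\alpha_n-\alpha_j-\alpha_k)$. They give the dispersion relation
\begin{equation}\label{3disp}
1+\sum_nc_n^2-2\sum_{j<k}c_jc_k=0 .
\end{equation}
At $Q=0$, the squared gain is $\sigma^2=4\gamma_1\gamma_2-(\gamma_1+\gamma_2-\gamma_3)^2$. All $\alpha_n$ are nonzero in an unstable eigenvector.

For an $x$-independent solution leaving the CW, put $\Xi=\prod\rho_n(1+p_n)$. Equations (\ref{3w}) show that $q=|E_n|^2-\rho_n^2$ is the same for all $n$, with
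\[
\dot q=-2\,\mathrm{Im}\,\Xi,\qquad\mathrm{Re}\,\Xi=\rho_1\rho_2\rho_3+\frac q2\sum_n\gamma_n .
\]
Since $|\Xi|^2=\prod(\rho_n^2+q)$, we get $\dot q^2=\sigma^2q^2+4q^3$. With a suitable normalization of $r$, the profile is
\begin{equation}\label{3prof}
\mathsf q(\zeta)=\frac{\sigma^2\zeta}{(1-\zeta)^2},\qquad\zeta\in(-\infty,1).
\end{equation}
Negative $\zeta$ gives the dark mode $q=-(\sigma^2/4)\,\mathrm{sech}^2[\sigma(t-t_0)/2]$. Positive $\zeta$ gives an explosive solution.

We verify (b) for the symmetric family
\[
(V_1,V_2,V_3)=(1,0,-1),\quad\gamma_1=\gamma_3=1,\quad\gamma_2=\mu,
\]
with $0<\mu\le5/2$. All its members have ZWG MI, with $\sigma^2=\mu(4-\mu)$. In terms of $X=\lambda^2$ and $K=Q^2$, the characteristic equation is
\begin{equation}\label{cubic}
(X+\mu^2)(X+K)^2-4\mu X(X+K)-4KX=0 .
\end{equation}
With $\vartheta=2X/(X+K)$, it can be rewritten as
\begin{equation}\label{theta}
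X=2\mu+1-(\vartheta-\mu-1)^2 .
\end{equation}

Positive roots have $0<\vartheta\le2$, with $\vartheta=2$ only at $K=0$. For $\mu\ge1$, their maximum is therefore $\sigma^2$, attained only at $K=0$. For $\mu<1$, it is $2\mu+1$, attained only at $\vartheta=\mu+1$, that is, at
\begin{equation}\label{3Q}
Q_\star^2=(2\mu+1)(1-\mu)/(1+\mu).
\end{equation}
At these maxima, the $X$ derivative of the right-hand side of Eq.~(\ref{theta}) vanishes, so the root is simple. Also $\partial\vartheta/\partial K\ne0$ there. Hence Eq.~(\ref{peak}) holds, with $m=2$ for $\mu=1$ and $m=1$ otherwise. For $\mu>1$, one finds $D=2(\mu-1)/\sigma^3$.

It remains to show that non-real roots $X$ give a smaller gain. For $K>0$, the cubic (\ref{cubic}) is positive at $X=-K$, so it has a root $-b^2<-K$, with $b>0$. This root has $\vartheta>2$. Since $\mu<4$, Eq.~(\ref{theta}) then forces
\[
\vartheta=\mu+1+\sqrt{2\mu+1+b^2}>1+b .
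\]
Thus $\kappa\equiv K/b^2=1-2/\vartheta$ lies in $(0,1)$ and exceeds $(b-1)/(b+1)$. If the other two roots are complex conjugates, Vieta's formulas give $|X|=\mu K/b$ and $2\,\mathrm{Re}\,X=\sigma^2-2K+b^2$. Hence
\[
4(\mathrm{Re}\,\lambda)^2-\sigma^2=b^2+2\kappa b(\mu-b).
\]
For $b\le\max(\mu,1)$, the right-hand side is at most $\max(\mu,1)^2$. For larger $b$, it is at most
\[
\frac b{b+1}\big[2+(b-1)(2\mu+2-b)\big]\le2+(\mu+\tfrac12)^2 .
\]
In either case, $4(\mathrm{Re}\,\lambda)^2\le5\mu+9/4$. This is less than $4(2\mu+1)$ for $\mu<1$, and less than $4\mu(4-\mu)$ for $1\le\mu\le5/2$. Assumption (b) follows.

Equation (\ref{main}) now gives the outcome for this family. For $\mu<1$, the onset is spatially periodic, with wavenumber (\ref{3Q}). For $1\le\mu\le5/2$, the intensities follow Eq.~(\ref{3prof}) with $\zeta=Z(x)e^{\sigma(t-T)}$. Patches with $Z<0$, which occupy half of the line on average, develop modes that are dark in all three components. In patches with $Z>0$, the intensity exceeds any prescribed level as $\epsilon\to0$. The 3WRI example of Ref.~\cite{LSMK}, viewed in the frame of $E_2$, lies exactly at the threshold $\mu=1$.

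\section{Conclusion}

ZWG MI guarantees that time-localized dark modes exist. In the MTM with SPM, weak noise generates them at the onset of the instability exactly when the gain is also maximal at zero wavenumber, which is the explicit condition (\ref{crit}). The field then consists of alternating patches of exact modes, governed by a single Gaussian field. Otherwise a spatially periodic wave is selected. Since (\ref{crit}) requires $\gamma<1/3$, observing the modes at onset in an ordinary Bragg grating calls for a prepared input rather than weak broadband noise. A similar threshold holds for a symmetric family of 3WRI backgrounds, where dark patches alternate with explosive ones.

These results concern times up to $T+O(1)$, and the error bound in Eq.~(\ref{main}) decreases only logarithmically with the noise strength. The later evolution, including the recurrence of the modes and their possible appearance in developed turbulence, remains open. So does an explicit threshold for general 3WRI backgrounds.

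\end{document}
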